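# Forward-backward systems for equilibria with limited stock market participation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence of an equilibrium in the Basak–Cuoco economy, where one of two agents is barred from the stock market, without assuming that this agent has logarithmic utility. For lognormal dividends the result covers every pair of power utilities. For non-Markovian dividends it covers a common power utility, and also general utility functions if the excluded agent's relative risk aversion is at most one. The equilibrium comes from a fully coupled forward-backward stochastic differential equation (FBSDE) for that agent's wealth and marginal utility.

**AMS Subject Classification:** 60H10, 91B50

**JEL Classification:** D52, D53, G12

## 1 Introduction

A basic question of financial economics is whether there are prices at which the optimal plans of all agents are compatible. In a complete market it reduces to finding constant weights for a representative agent. A benchmark model in which this reduction fails is due to Basak and Cuoco [1]. Two agents share the dividend $D$ of a stock, and agent $i$ solves
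$$\sup_{c}\ \mathbb E\int_0^T e^{-\rho t}U_i(c_t)\,dt. \tag{1.1}$$
Agent 1 trades the stock and a bank account, while agent 2 may use the bank account only. The interest rate and the stock price have to clear the markets.

Basak and Cuoco describe equilibria by the stochastic weights of Cuoco and He [3], and they construct one when $U_2=\log$. In that case agent 2 consumes a deterministic fraction of her wealth whatever the interest rate, so only a forward equation has to be solved. Hugonnier [9] showed that the resulting prices contain bubbles. For other utilities, consumption depends on future interest rates, which in turn depend on the future distribution of wealth. Such models have been studied numerically, for instance in [2].

Exponential utilities remove the dependence on wealth. Equilibria are then described by backward equations, as in [10, 17] for incomplete markets and in Weston [16] for limited participation. For power utilities, the closest result is that of Guasoni, Larsen and Leoni [7]. They solve a singular ordinary differential equation and obtain an equilibrium when $T=\infty$, $D$ is a geometric Brownian motion, and both agents have the same constant relative risk aversion $\gamma\in(0,1)$. Kwon and Larsen [13] keep a common power utility and allow different discount rates, under restrictions on the parameters. As far as we know, existence for general pairs of power utilities has remained open. So has existence for general utilities on $(0,\infty)$, or for general dividends, once $U_2\ne\log$.

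Our starting point is an idea of Horst, Hu, Imkeller, Réveillac and Zhang [8]. For a single investor with general utility and given prices, they avoid the value function. They choose a backward process so that marginal utility becomes a martingale, couple it with the wealth equation, and recover optimality from concavity. We apply this to both agents and eliminate the interest rate by market clearing. The outcome is a scalar FBSDE. Its forward drift is quadratic in $Z$, and it is singular where agent 2 consumes the whole dividend.

We solve this system on every finite horizon in three cases:

* $U_1$, $U_2$ and $D$ are general, and the relative risk aversion of $U_2$ is at most one;
* the agents have a common power utility with any exponent, and $D$ is general;
* the agents have arbitrary power utilities, and $D$ is a geometric Brownian motion.

The third case settles the finite-horizon existence problem for power utilities in the lognormal model. In each case, every division of the initial dividend between the agents occurs in some equilibrium. The results also hold for $T=\infty$ if $\rho$ is large enough.

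Section 2 contains the model and the main theorem. Section 3 derives the FBSDE, proves a verification theorem and introduces truncated systems. These are solved in Section 4 for general utilities and in Section 5 for power utilities. Section 6 removes the truncation. Section 7 relates the result to other approaches and says what remains open.

## 2 Preliminaries

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and write $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$. Fix $T\in(0,\infty]$ and $\rho\ge0$. Processes are defined on $[0,T)$, and $C$ denotes a constant whose value may change.

We denote by $\mathbb H^2$ the space of predictable processes that are square integrable for $d\mathbb P\otimes dt$ on the interval at hand. A process $Z$ is BMO on $[t_0,t_1]$ if $\mathbb E_\tau\int_\tau^{t_1}|Z|^2dt$ is bounded uniformly over stopping times $\tau$ in that interval. The stochastic exponential $\mathcal E(Z\cdot W)$ is then a martingale there [11, Theorem 2.3]. We also put
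$$A_\beta(t):=\int_t^Te^{-\beta(u-t)}du,\qquad\text{so that}\qquad(\log A_\beta)'=\beta-1/A_\beta .$$

The dividend satisfies $dD_t=D_t(\mu_t\,dt+\sigma_t\,dW_t)$ with $D_0>0$. The following assumptions hold throughout, with a constant $K\ge1$.

**(H1)** The processes $\mu$ and $\sigma$ are predictable and bounded by $K$.

**(H2)** For $i=1,2$, $U_i\in C^3(0,\infty)$ and $U_i'>0$. The relative risk aversion and the relative prudence satisfy
$$\gamma_i(c):=-\frac{cU_i''(c)}{U_i'(c)}\in[1/K,K],\qquad p_i(c):=-\frac{cU_i'''(c)}{U_i''(c)}\in[0,K],$$
and $x\mapsto p_i(e^x)$ is Lipschitz.

The map $x\mapsto\gamma_i(e^x)$ is also Lipschitz, since its derivative is $\gamma_i(1+\gamma_i-p_i)$.

Prices consist of a locally integrable interest rate $r$ and a positive Itô process $S$. A plan $(\varphi,c)$ consists of an $S$-integrable number of shares $\varphi$ and a locally integrable consumption rate $c\ge0$, both predictable. It is *admissible* if the associated wealth
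$$dV_t=r_t(V_t-\varphi_tS_t)\,dt+\varphi_t(dS_t+D_t\,dt)-c_t\,dt$$
stays nonnegative. The expectation in (1.1) is $-\infty$ when the negative part is not integrable.

Agent 2 starts with a deposit $w>0$ and must take $\varphi=0$. Agent 1 starts with the single share and the debt $w$, hence with wealth $S_0-w$.

An *equilibrium* consists of prices $(r,S)$ with $S_0>w$, and admissible plans $(1,c^1)$ and $(0,c^2)$, such that:

* each plan has finite expected utility and is optimal for its agent;
* $c^1+c^2=D$ and $V^1+V^2=S$.

We consider three alternative conditions.

**(A)** $\gamma_2(c)\le1$ for all $c>0$.

**(B)** $\gamma_1$ and $\gamma_2$ are constant and equal.

**(C)** $\gamma_1,\gamma_2,\mu,\sigma$ are constant, and $\sigma\neq0$.

**Theorem 2.1.** *Assume (H1), (H2) and one of (A), (B), (C). If $T=\infty$, assume also that $\rho>\rho_0$, for a constant $\rho_0$ depending only on $K$. Then there is $\bar w\in(0,\infty)$ such that an equilibrium exists for every $w\in(0,\bar w)$.*

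*These equilibria can be chosen so that $w\mapsto c^2_0$ is a continuous nondecreasing map of $(0,\bar w)$ onto $(0,D_0)$. If $T<\infty$, they satisfy $\mathbb E\int_0^T|r_t|\,dt<\infty$.*

A bound on the initial debt already appears for logarithmic utility; see Section 7.1. Since (A) covers the other exponents, we assume from now on that $\gamma_2>1$ under (B) and (C). In those cases we normalize $U_i'(c)=c^{-\gamma_i}$.

We shall often use the following standard maximum principle.

**Lemma 2.2.** *Let $dG=\alpha\,dt+\zeta\,dW$ on $[t_0,t_1]$, with $G$ bounded above and $G_{t_1}\le0$. Suppose that*
$$\alpha\ge-CG-g|\zeta|-C|\zeta|^2\quad\text{on }\{G>0\},$$
*where $C>0$ and $g\ge0$ is BMO. Then $G\le0$.*

*Proof.* The process $F=(e^{2CG}-1)^+$ is bounded. By Tanaka's formula,
$$dF\ge-(C'F+g|\zeta^F|)\,dt+\zeta^FdW,$$
where $\zeta^F$ is the volatility of $F$. A Girsanov transformation removes the term $g|\zeta^F|$. Then $e^{C't}F_t$ is a bounded nonnegative submartingale that vanishes at $t_1$. ∎

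## 3 The forward-backward system

### 3.1 Derivation and verification

Suppose that $dc^i=c^i(m_i\,dt+z_i\,dW)$. By Itô's formula, $e^{\int_0^t(r-\rho)du}\,U_i'(c^i_t)$ is a local martingale if and only if
$$m_i=\frac{r-\rho}{\gamma_i(c^i)}+\frac12p_i(c^i)|z_i|^2. \tag{3.1}$$
With $s=c^2/D$, market clearing gives $(1-s)z_1+sz_2=\sigma$ and $(1-s)m_1+sm_2=\mu$. These relations determine $r$.

We take as unknowns $X=\log V^2$, $Y=-\log U_2'(c^2)$ and the volatility $Z$ of $Y$. The function $\psi(y):=-\log U_2'(e^y)$ is a bijection of $\mathbb R$, with $\psi'(y)=\gamma_2(e^y)$. To $(t,X,Y,Z)$ we always associate
$$c:=\exp\psi^{-1}(Y),\qquad s:=c/D_t,\qquad z:=Z/\gamma_2(c),\qquad a:=X-\log c .$$
Thus $e^{-a}$ is the consumption-wealth ratio of agent 2. For $s<1$ the relations above give $r=\rho+R$, where
$$R(t,Y,Z):=\Big(\frac{1-s}{\gamma_1}+\frac{s}{\gamma_2}\Big)^{-1}\Big(\mu_t-\frac{p_2}{2}\,s|z|^2-\frac{p_1}{2}\,\frac{|\sigma_t-sz|^2}{1-s}\Big). \tag{3.2}$$
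Here $\gamma_1,p_1$ are evaluated at $D_t-c$, and $\gamma_2,p_2$ at $c$.

By (H1) and (H2),
$$-C\,\frac{1+|Z|^2}{1-s}\le R\le K^2, \tag{3.3}$$
where $C$ depends only on $K$. Moreover, for $s,s'\le1-\delta$ and $g=1+|Z|+|Z'|$,
$$|R(t,Y,Z)-R(t,Y',Z')|\le C_\delta\big(g^2|Y-Y'|+g|Z-Z'|\big). \tag{3.4}$$

The system to be solved on $[0,T)$ is
$$\begin{cases}dX_t=\big(\rho+R(t,Y_t,Z_t)-e^{-a_t}\big)dt,\qquad X_0=\log w,\\[2pt] dY_t=\big(R(t,Y_t,Z_t)+\tfrac12|Z_t|^2\big)dt+Z_t\,dW_t,\\[2pt] s_t<1\ \text{for all }t,\qquad a-\log A_\rho\ \text{is bounded.}\end{cases} \tag{3.5}$$
The last requirement takes the place of a terminal condition.

If $T=\infty$, we choose $\rho_0$ larger than the constant $C_1$ of Lemma 3.2 below, and so large that
$$\mathbb E\int_0^Te^{-\rho t}(D_t+D_t^{-K})\,dt<\infty \tag{3.6}$$
for $\rho>\rho_0$. For finite $T$, (3.6) always holds.

**Theorem 3.1.** *Let $(X,Y,Z)$ solve (3.5). Suppose that $Z$ is BMO on $[0,t_1]$ for every $t_1<T$, and that $\mathbb E\int_0^Te^{-\rho t}|U_2(c_t)|\,dt<\infty$. Then there is an equilibrium with*
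$$r=\rho+R(t,Y,Z),\qquad c^2=c,\qquad c^1=D-c,\qquad V^2=e^X.$$

*Proof.* Put $H^i_t=e^{-\rho t}U_i'(c^i_t)$ and $B_t=\exp\int_0^tr\,du$. The equation for $Y$ says that $H^2B$ is a local martingale, so $c^2$ satisfies (3.1). By the definition of $R$, so does $c^1$. Hence $H^1B$ is a local martingale too.

The equation for $X$ reads $dV^2=(rV^2-c^2)dt$. Thus $(0,c^2)$ is admissible, and $H^1V^2+\int_0^\cdot H^1c^2dt$ is a nonnegative local martingale. In particular $\mathbb E\int_0^TH^1c^2dt<\infty$.

Distinguishing $s\ge\frac12$ from $s<\frac12$, and using concavity, we have
$$U_1'(c^1)c^1\le U_1'(c^1)c^2+DU_1'(D/2),\qquad 0\le U_1(D)-U_1(c^1)\le U_1'(c^1)c^2 .$$
Also $|U_1(D)|+DU_1'(D/2)\le C(D+D^{-K})$ by (H2). So (3.6) shows that $H^1c^1$ and $e^{-\rho t}U_1(c^1)$ are integrable. Define
$$V^1_t:=\frac1{H^1_t}\,\mathbb E_t\int_t^TH^1_uc^1_u\,du,\qquad S:=V^1+V^2 .$$
Then $S_0>w$ and $dV^1=r(V^1-S)dt+dS+(D-c^1)dt$. Therefore $(1,c^1)$ is admissible with wealth $V^1$, and the markets clear.

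Next, (3.5) gives
$$H^2_tV^2_t=H^2_0\,w\,\exp\Big(-\int_0^te^{-a_u}du\Big)\,\mathcal E(-Z\cdot W)_t .$$
Let $\mathbb Q$ have density $\mathcal E(-Z\cdot W)_t$ on $\mathcal F_t$. Since $c^2=e^{-a}V^2$,
$$\mathbb E\int_0^tH^2c^2du=H^2_0\,w\,\Big(1-\mathbb E^{\mathbb Q}\exp\Big(-\int_0^te^{-a}du\Big)\Big).$$
We have $e^{-a}\ge1/(CA_\rho)$ and $\int_0^Tdt/A_\rho=\infty$, so the right side tends to $H^2_0w$ as $t\to T$. Hence $\mathbb E\int_0^TH^ic^idt=H^i_0V^i_0$ for both agents.

By construction, $H^1S+\int_0^\cdot H^1D\,dt$ is a local martingale. Consider any admissible plan of agent $i$, with consumption $\tilde c$ and wealth $\tilde V$. Then $H^i\tilde V+\int_0^\cdot H^i\tilde c\,dt$ is a nonnegative local martingale, so $\mathbb E\int_0^TH^i\tilde c\,dt\le H^i_0V^i_0$. Optimality follows by integrating
$$e^{-\rho t}\big(U_i(\tilde c)-U_i(c^i)\big)\le H^i(\tilde c-c^i).\qquad∎$$

### 3.2 Truncated systems

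As in Kobylanski's treatment of quadratic BSDEs [12], we approximate monotonically. We truncate only the interest rate, so that the equations of agent 2 keep their form.

Let $\kappa(x)=1\wedge(2-x)^+$. Under (A), put $\iota=1$ and
$$R^N:=K^2-\kappa\Big(\frac{|Z|}N\Big)\,\kappa\Big(\frac1{N(1-s)}\Big)(K^2-R)\quad\text{for }s<1,\qquad R^N:=K^2\quad\text{for }s\ge1 .$$
Under (B) and (C), $R$ depends on $Y$ only through $s$. In these cases put $\iota=-1$ and
$$R^N:=K^2-\kappa\Big(\frac{|Z|}N\Big)\Big(K^2-R\big(t,\,s\wedge(1-\tfrac1N),\,Z\big)\Big).$$
For $N\ge2$ these functions have the following properties.

* $R^N$ is bounded, Lipschitz in $(Y,Z)$, at most $K^2$, and constant for $|Z|\ge2N$.
* $R^N=R$ if $|Z|\le N$ and $s\le1-1/N$.
* $R^N$ satisfies (3.3) for $s<1$, and (3.4) for $N\ge1/\delta$, with constants independent of $N$.

Fix times $T_N<T$ increasing to $T$, and put $\alpha_N:=\log A_{\rho-\iota K^3}(T_N)$. The truncated system is
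$$\begin{cases}dX_t=b^N(t,X_t,Y_t,Z_t)\,dt,\qquad b^N:=\rho+R^N-e^{-a},\\[2pt] dY_t=\big(R^N(t,Y_t,Z_t)+\tfrac12|Z_t|^2\big)dt+Z_t\,dW_t,\qquad Y_{T_N}=\psi(X_{T_N}-\alpha_N).\end{cases} \tag{$S_N$}$$
The terminal condition says that $a_{T_N}=\alpha_N$.

A solution on $[t_0,T_N]$ is called *bounded* if $X$ and $Y$ are bounded. Then $Z$ is BMO, because $\exp(-Y+\int R^Ndt)$ is a martingale that is bounded above and away from zero.

Put $\beta_N=\rho+K^3+K\|R^N\|_\infty$ and $n_N=\max_{[0,T_N]}1/A_{\beta_N}$.

**Lemma 3.2.** *Every bounded solution of $(S_N)$ on $[t_0,T_N]$ has the following properties.*

*(a) $e^{-a}\le n_N$ and $\iota a\le\iota\log A_{\rho-\iota K^3}$. The first bound remains true if $e^{-a}$ is replaced by $e^{-a}\wedge n_N$ in $b^N$.*

*(b) There is $C_1\ge K^3$, depending only on $K$, such that on $\{s\le1\}$*
$$\log A_{\rho+C_1\lambda}-\frac{C_1}\lambda\ \le\ a\ \le\ \log A_{\rho-C_1\lambda}+\frac{C_1}\lambda . \tag{3.7}$$
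*Here $\lambda\ge1$ is arbitrary if $T<\infty$, and $\lambda=1$ if $T=\infty$.*

*(c) Let $t_1\le T_N$, and let $\vartheta\le t_1$ be a stopping time up to which $s\le1$. Then $Z\mathbf 1_{[t_0,\vartheta]}$ is BMO, with a bound that depends on $t_1$ but not on $N$ or $\vartheta$.*

*Proof.* Itô's formula gives
$$d\log c=\Big(\frac{R^N}{\gamma_2}+\frac{p_2-1}2|z|^2\Big)dt+z\,dW \tag{3.8}$$
and
$$da=\Big(\rho-e^{-a}+\Big(1-\frac1{\gamma_2}\Big)R^N-\frac{p_2-1}2|z|^2\Big)dt-z\,dW. \tag{3.9}$$

(a) Apply Lemma 2.2 to $G=\log A_{\beta_N}-a$. On $\{G>0\}$ we have $e^{-a}\wedge n_N\ge1/A_{\beta_N}$, so the drift of $G$ is at least $-C|z|^2$. This gives the first bound.

For the second bound, note that $0\le\iota(1/\gamma_2-1)\le K$. Hence $\iota(1/\gamma_2-1)R^N\le K^3$, and Lemma 2.2 applies to $G=\iota(a-\log A_{\rho-\iota K^3})$.

(b) We correct $a$ so that the singular part of the interest rate cancels. Let $\chi$ be a convex $C^2$ function with $\chi=0$ on $(-\infty,-1]$ and $\chi'=1$ on $[0,\infty)$. With $f(y)=y-\psi(y)$, put
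$$\tilde y:=\log c-\lambda^{-1}\chi(\lambda\log s),\qquad\Theta:=X-Y-f(\tilde y).$$
Then $\Theta-a=f(\log c)-f(\tilde y)$ and $f'(y)=1-\gamma_2(e^y)$. Therefore
$$\iota(\Theta-a)\ge0\ \text{ everywhere},\qquad|\Theta-a|\le K/\lambda\ \text{ on }\{s\le1\}. \tag{3.10}$$

The equation $d(X-Y)=(\rho-e^{-a}-\frac12|Z|^2)dt-Z\,dW$ does not contain $R^N$. In $d\tilde y$, the term $R^N$ carries the factor $1-\chi'(\lambda\log s)$. This factor vanishes for $s\ge1$ and is at most $C\lambda(1-s)$ for $s<1$. By (3.3), the drift of $\Theta$ thus differs from $\rho-e^{-a}$ by at most $C\lambda(1+|Z|^2)$.

The volatility of $\Theta$ is
$$\zeta=-\big[\gamma_2(c)+f'(\tilde y)(1-\chi')\big]z-f'(\tilde y)\chi'\sigma,$$
with $\chi'$ evaluated at $\lambda\log s$. Under (A) the bracket is at least $1/K$. Under (B) and (C) it equals $\gamma_2\chi'+1-\chi'\ge1$. Consequently
$$d\Theta=(\rho-e^{-a}+\nu)\,dt+\zeta\,dW,\qquad|\nu|\le C_1\lambda(1+|\zeta|^2),\qquad|Z|\le C(1+|\zeta|). \tag{3.11}$$

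Let $A=A_{\rho+\iota C_1\lambda}$ and $G=\iota(\log A-\Theta)$. By (3.10), $G$ is bounded above and $G_{T_N}\le0$. On $\{G>0\}$ we have $\iota a\le\iota\Theta<\iota\log A$. There the drift of $G$ is at least
$$\iota(e^{-a}-1/A)-C_1\lambda|\zeta|^2\ \ge\ -C_1\lambda|\zeta|^2.$$
So $G\le0$ by Lemma 2.2. Together with (3.10) this gives one side of (3.7). The other side follows from (a).

(c) Take $\lambda=1$. Up to $\vartheta$, both $\Theta$ and $e^{-a}$ are bounded by (3.7) and (3.10). The claim follows from (3.11) by applying Itô's formula to $e^{C\Theta}$ with $C$ large. ∎

The next proposition provides a decoupling field for $(S_N)$ that is equi-Lipschitz and monotone in $N$. It is proved in Sections 4 and 5.

**Proposition 3.3.** *There are $N_0$ and $L\ge1$ with the following property. Let $J=[0,1]$ under (A), and $J=[1,L]$ under (B) and (C). For $N\ge N_0$ and $t\le T_N$ there are $\mathcal F_t$-measurable random functions $\Phi^N(t,\cdot)$ on $\mathbb R$ such that:*

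*(i) all difference quotients of $\Phi^N(t,\cdot)$ lie in $J$;*

*(ii) for every $t_0\le T_N$ and every bounded $\mathcal F_{t_0}$-measurable $x$, $(S_N)$ has a bounded solution on $[t_0,T_N]$ with $X_{t_0}=x$, and $Y_t=\Phi^N(t,X_t)$ a.s. for each $t$;*

*(iii) if $M\ge N$, then $\iota(\Phi^M-\Phi^N)(t,\cdot)\ge0$ for $t\le T_N$, and $R^M\le R^N$ along the solutions of $(S_M)$ given by (ii).*

## 4 Utilities with relative risk aversion at most one

Assume (A). Then $R^N$ is nonincreasing in $N$ everywhere. For two solutions we write $\Delta X=X-X'$, and likewise for other quantities. The following inequality holds regardless of how the interest rate depends on consumption.

**Lemma 4.1.** *Let $N\le M$. Let $(X,Y,Z)$ and $(X',Y',Z')$ be bounded solutions of $(S_N)$ and $(S_M)$ respectively, both starting at $t_0\le T_N$. Then $\Delta Y\le(\Delta X)^+$ on $[t_0,T_N]$.*

*Proof.* Put $G=\Delta Y-(\Delta X)^+$. Since $\Delta X$ is absolutely continuous, $G$ is an Itô process with volatility $\Delta Z$.

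Lemma 3.2(a) gives $Y'_{T_N}\ge\psi(X'_{T_N}-\alpha_N)$. As $0\le\psi'\le1$, it follows that $G_{T_N}\le0$. Note also that $\frac12\Delta(|Z|^2)\ge-|Z'||\Delta Z|$.

On $\{G>0,\ \Delta X\le0\}$ we have $G=\Delta Y$. Since $R^M\le R^N$ and $R^N$ is Lipschitz, the drift of $G$ is at least $-CG-(C+|Z'|)|\Delta Z|$.

On $\{G>0,\ \Delta X>0\}$ the interest rates cancel, and the drift is $\Delta(e^{-a})+\frac12\Delta(|Z|^2)$. Here $\Delta\log c\ge\Delta Y>\Delta X$, because $\gamma_2\le1$. Hence $\Delta(e^{-a})>0$.

Lemma 2.2 now gives $G\le0$. ∎

Take $M=N$ and exchange the two solutions. This shows that any two bounded solutions of $(S_N)$ satisfy
$$\Delta Y_t\in J\,\Delta X_t\quad\text{for all }t. \tag{4.1}$$
Such a bound allows local solutions to be pasted together, as in the method of decoupling fields [5, 15].

**Lemma 4.2.** *Under any of (A), (B), (C), property (4.1) implies (i) and (ii) of Proposition 3.3.*

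*Proof.* Suppose that bounded solutions on $[t_1,T_N]$ exist for all bounded initial values. This is trivially so for $t_1=T_N$.

For rational $x$, let $\Phi^N(t_1,x)$ be the initial value of $Y$ when $X_{t_1}=x$. By (4.1), this extends to a function satisfying (i), and every bounded solution has $Y_{t_1}=\Phi^N(t_1,X_{t_1})$. By Lemma 3.2(a), $|\Phi^N(t_1,x)-\psi(x)|\le C$. Here and below the constants depend on $N$, but not on $t_1$ or $x$.

Let $0<t_1-t_0\le h\le1$, and let $x$ be bounded and $\mathcal F_{t_0}$-measurable. Consider predictable processes $(\beta,\varrho)$ on $[t_0,t_1]$ bounded by $\rho+\|R^N\|_\infty+n_N$. Put
$$X_t=x+\int_{t_0}^t\beta\,du,\qquad P_t=\mathbb E_t\exp\Big(\psi(x)-\Phi^N(t_1,X_{t_1})+\int_{t_0}^{t_1}\varrho\,du\Big).$$
Write $dP=\pi\,dW$, and set
$$Y_t=\psi(x)-\log P_t+\int_{t_0}^t\varrho\,du,\qquad Z=-\pi/P.$$
Then $dY=(\varrho+\frac12|Z|^2)dt+Z\,dW$ and $Y_{t_1}=\Phi^N(t_1,X_{t_1})$. We seek a fixed point of
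$$(\beta,\varrho)\longmapsto\big(\rho+R^N(t,Y,Z)-e^{-a}\wedge n_N,\ R^N(t,Y,Z)\big).$$

We have $1/C\le P\le C$, and $R^N$ is constant for large $|Z|$. So the right side is a Lipschitz function of $(\int\beta,\int\varrho,P,\pi)$. For two inputs, the Itô isometry gives
$$\sup_t\mathbb E|\Delta P_t|^2+\|\Delta\pi\|^2_{\mathbb H^2}\le2\,\mathbb E|\Delta P_{t_1}|^2\le Ch\,\|(\Delta\beta,\Delta\varrho)\|^2_{\mathbb H^2}.$$
The map is therefore a contraction in $\mathbb H^2$, for an $h$ independent of $t_1$ and $x$.

Concatenate its fixed point with the solution starting from $(t_1,X_{t_1})$. By Lemma 3.2(a) the cut-off at $n_N$ is inactive, so we obtain a bounded solution of $(S_N)$ on $[t_0,T_N]$. Finitely many such steps reach time zero. ∎

Finally, (iii) is Lemma 4.1 applied to solutions with the same initial wealth. This proves Proposition 3.3 under (A), with $L=1$.

## 5 Power utilities

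In this section $\gamma:=\gamma_2>1$, $\psi(y)=\gamma y$ and $p_i=\gamma_i+1$.

### 5.1 Common risk aversion and general dividends

Under (B), formula (3.2) becomes
$$R=\gamma\mu_t-\frac{\gamma(\gamma+1)}2\Big(|\sigma_t|^2+\frac s{1-s}\,|z-\sigma_t|^2\Big).$$
This is nonincreasing in $s$. Hence $R^N$ is nonincreasing both in $Y$ and in $N$.

**Lemma 5.1.** *Let $N\le M$. Let $(X,Y,Z)$ and $(X',Y',Z')$ be bounded solutions of $(S_M)$ and $(S_N)$ respectively, both starting at $t_0\le T_N$. Then $\Delta Y\le\max(\Delta X,\gamma\Delta X)$ on $[t_0,T_N]$.*

*Proof.* Let $G=\Delta Y-\max(\Delta X,\gamma\Delta X)$. By Lemma 3.2(a), $\Delta Y_{T_N}\le\gamma\Delta X_{T_N}$, so $G_{T_N}\le0$. On $\{G>0\}$ we have $\Delta Y>\gamma\Delta X$, which means that $\Delta(e^{-a})>0$.

If $G>0$ and $\Delta X\le0$, the drift of $G$ is $\Delta(e^{-a})+\frac12\Delta(|Z|^2)$.

If $G>0$ and $\Delta X>0$, the drift is
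$$-(\gamma-1)\big[R^M(t,Y,Z)-R^N(t,Y',Z')\big]+\gamma\,\Delta(e^{-a})+\tfrac12\Delta(|Z|^2).$$
Here $Y>Y'$, so the bracket is at most $R^N(t,Y',Z)-R^N(t,Y',Z')\le C|\Delta Z|$.

In both cases the drift is at least $-(C+|Z'|)|\Delta Z|$, and Lemma 2.2 applies. ∎

For $M=N$ we obtain (4.1) with $J=[1,\gamma]$. Lemmas 4.2 and 5.1 thus prove Proposition 3.3 under (B).

### 5.2 Arbitrary risk aversions and lognormal dividends

Under (C), $R$ need not be monotone in $s$. However, $Z$ is now tied to the slope of the decoupling field, and monotonicity is only needed where this slope is extremal.

Put $\theta(s)=(1-s)/\gamma_1+s/\gamma$. For $z=q\sigma$ with $q\in\mathbb R$, formula (3.2) becomes
$$\bar R(s,q)=\frac\mu\theta-\frac{|\sigma|^2}2\Big[\frac{\gamma_1+1}{\theta(1-s)}+\frac s\theta\Big((\gamma+1)q^2+(\gamma_1+1)\frac{sq^2-2q}{1-s}\Big)\Big].$$
The terms without $q$ have an $s$-derivative that is bounded above on $(0,1)$. Moreover, $(s/\theta)'=1/(\gamma_1\theta^2)$ is bounded away from zero. For $q<0$ it follows that $\partial_s\bar R\le C-q^2/C$. We fix $q_-<0$ such that $\bar R(\cdot,q_-)$ is nonincreasing, and put $q_+=1-1/\gamma$.

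For $q\in[q_-,q_+]$ we have $1-sq\ge1/\gamma$. So (3.2) shows that $\partial_s\bar R\to-\infty$ as $s\to1$, uniformly in such $q$. Hence there is $N_0$ such that, for $N\ge N_0$ and $q\in[q_-,q_+]$, the value of $R^N$ at $z=q\sigma$ is
$$\bar R^N(s,q):=\bar R\big(s\wedge(1-1/N),\,q\big),$$
and this is nonincreasing in $N$.

We look for $a_t=v^N(t,X_t-\log D_t)$, so that $z=v^N_x\sigma$. By Itô's formula, (3.9) then holds if
$$v_t+\tfrac12|\sigma|^2v_{xx}+F^N(x,v,v_x)=0,\qquad v(T_N,\cdot)=\alpha_N, \tag{5.1}$$
where
$$F^N(x,v,q)=(1-q)e^{-v}+(q-q_+)\bar R^N(e^{x-v},q)+q\big(\rho-\mu+\tfrac12|\sigma|^2\big)+\tfrac\gamma2|\sigma|^2q^2-\rho .$$

**Lemma 5.2.** *For $N\ge N_0$, equation (5.1) has a bounded classical solution $v^N$ with bounded derivatives and $q_-\le v^N_x\le q_+$.*

*Proof.* In $F^N$, project $q$ onto $[q_-,q_+]$ and $v$ onto a large compact interval. The nonlinearity becomes bounded and Lipschitz. A heat equation with such a nonlinearity and constant data has a solution for which $v,v_t,v_x,v_{xx}$ are bounded and continuous [14, Chapter V].

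Comparison with functions of $t$ alone gives
$$\log A_{\beta_N}\le v\le\alpha_N^++C(T_N-t),$$
with $C$ independent of the interval. So the projection of $v$ is inactive if the interval is large.

Let $q\in\{q_-,q_+\}$. We claim that
$$m:=\sup\big\{v(t,x)-v(t,x')-q(x-x'):\ 0\le t\le T_N,\ q(x-x')\ge0\big\}\le0.$$
Suppose that $m>0$. Subtract $\varepsilon(\sqrt{1+x^2}+\sqrt{1+x'^2})$ and take a maximum point. Write $v$ and $v'$ for the values at $(t,x)$ and $(t,x')$.

For small $\varepsilon$ we have $t<T_N$, $q(x-x')>0$ and $v-v'\ge m/2$. Both spatial derivatives equal $q+O(\varepsilon)$. Also $v_t-v'_t\le0$ and $v_{xx}-v'_{xx}\le2\varepsilon$. Hence (5.1) gives
$$F^N(x,v,q)-F^N(x',v',q)\ge-C\varepsilon .$$

For $q=q_+$ the term containing $\bar R^N$ vanishes. For $q=q_-$ we have $x-v<x'-v'$, so its contribution to the left side is nonpositive. In both cases the left side is at most $(1-q)(e^{-v}-e^{-v'})$. This is negative and bounded away from zero as $\varepsilon\to0$, a contradiction.

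The two claims say that $q_-\le v_x\le q_+$. So the projection of $q$ is inactive as well. ∎

Define $\Phi^N(t,x)=\gamma\big(x-v^N(t,x-\log D_t)\big)$. Its slope lies in $[1,L]$ with $L=\gamma(1-q_-)$, which is (i).

Insert $Y=\Phi^N(t,X)$ and $Z=\gamma\,v^N_x(t,X-\log D_t)\,\sigma$ into the forward equation. We get a random ordinary differential equation with bounded Lipschitz right side. Its solution gives (ii), by Itô's formula and (5.1).

Let $M\ge N$. For $q\in[q_-,q_+]$ we have $\bar R^M\le\bar R^N$, and so $F^M\ge F^N$. Lemma 3.2(a) gives $v^M(T_N,\cdot)\ge\alpha_N$. The parabolic comparison principle yields $v^M\ge v^N$ on $[0,T_N]$, which gives (iii). Proposition 3.3 is now proved in all cases.

## 6 Existence of equilibrium

### 6.1 Initial values and a chain rule

Let $c^N(w)$ be the consumption associated with $Y=\Phi^N(0,\log w)$. It is continuous and nondecreasing in $w$, and $c^N(w)\le n_Nw$. By (3.7),
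$$w/C\le c^N(w)\le Cw\quad\text{whenever }c^N(w)\le D_0,$$
with $C$ independent of $N$. By continuity, these bounds hold for all $w<D_0/C$.

The functions $\Phi^N(0,\cdot)$ are monotone in $N$ and equi-Lipschitz, so they converge to a finite limit. Thus $c^\infty=\lim c^N$ is positive, continuous and nondecreasing. It tends to $0$ with $w$, and $c^\infty(w)\ge D_0\wedge(w/C)$. Define
$$\bar w:=\inf\{w:\ c^\infty(w)\ge D_0\}\in(0,\infty).$$
Then $c^\infty$ maps $(0,\bar w)$ onto $(0,D_0)$.

To compare different truncations, we need to evaluate $\Phi^N$ along other paths.

**Lemma 6.1.** *Fix $N$. Let $x$ be an adapted, absolutely continuous process on $[0,T_N]$ with bounded derivative. Then $\hat Y_t=\Phi^N(t,x_t)$ has a continuous version with*
$$d\hat Y=\Big(R^N(t,\hat Y,\hat Z)+\tfrac12|\hat Z|^2+u\,\big(\dot x-b^N(t,x,\hat Y,\hat Z)\big)\Big)dt+\hat Z\,dW,$$
*where $\hat Z\in\mathbb H^2$ and $u$ is predictable with values in $J$.*

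*Proof.* Take a deterministic grid $(t_j)$ of mesh $h$. On $[t_j,t_{j+1})$, let $(X^h,Y^h,Z^h)$ be the solution of $(S_N)$ started from $(t_j,x_{t_j})$. Its forward drift $b^h$ is bounded uniformly in $h$, so $|X^h-x|\le Ch$. By Proposition 3.3, $Y^h$ converges uniformly to a version $\hat Y$ of $\Phi^N(t,x_t)$.

The jump of $Y^h$ at $t_{j+1}$ belongs to $J\cdot\int_{t_j}^{t_{j+1}}(\dot x-b^h)dt$. Between grid points,
$$d\,e^{-Y^h}=-e^{-Y^h}(R^Ndt+Z^hdW).$$
The finite variation part of $e^{-Y^h}$ therefore has total variation bounded uniformly in $h$. Itô's formula for $(e^{-Y^h}-e^{-Y^{h'}})^2$ gives
$$\big\|e^{-Y^h}Z^h-e^{-Y^{h'}}Z^{h'}\big\|^2_{\mathbb H^2}\le C(h+h').$$
Hence $Z^h\to\hat Z$ and $b^h\to\hat b:=b^N(t,x,\hat Y,\hat Z)$ in $\mathbb H^2$.

It follows that the cumulative jumps of $Y^h$ converge uniformly in probability to an adapted process. On each interval, the increment of this process lies between the integrals of $\min_{u\in J}u(\dot x-\hat b)$ and $\max_{u\in J}u(\dot x-\hat b)$. It is therefore absolutely continuous, with a derivative of the stated form. ∎

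### 6.2 Removing the truncation

Fix $w\in(0,\bar w)$ and $t_1<T$. Let $(X^M,Y^M,Z^M)$ be the solution of $(S_M)$ with $X^M_0=\log w$. Take $k$ so large that $c^\infty(w)<(1-1/k)D_0$. The indices $M>N\ge2k$ are taken so large that $T_N>t_1$ and $s^N_0,s^M_0<1-1/k$. Define
$$\tau^M_k:=t_1\wedge\inf\Big\{t:\ s^M_t\ge1-\frac1k\ \text{ or }\int_0^t|Z^M|^2du\ge k\Big\}.$$
By (3.3) and (3.7), $e^{-a^M}$ and the total variation of $X^M$ are bounded on $[0,\tau^M_k]$, uniformly in $M$. On this interval put
$$\varepsilon^M:=|R^M-R|(t,Y^M,Z^M).$$

Let $(\hat Y,\hat Z)$ be given by Lemma 6.1 for $\Phi^N$ and $x=X^M$. Put
$$G:=\iota(Y^M-\hat Y),\qquad\zeta:=\iota(Z^M-\hat Z).$$
Proposition 3.3(iii) gives $G\ge0$, and $G_0\to0$ as $N,M\to\infty$. The sign of $G$ lets us propagate this convergence forward in time.

**Lemma 6.2.** *For fixed $k$, as $M>N\to\infty$,*
$$\sup_{t\le\tau^M_k}G_t+\int_0^{\tau^M_k}|\zeta|^2dt\longrightarrow0\quad\text{in probability.}$$

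*Proof.* Let $\vartheta$ be the minimum of $\tau^M_k$ and the first time at which $G\ge\delta$. Here $\delta\in(0,1]$ is chosen, depending on $k$, so that the consumption share associated with $\hat Y$ is at most $1-1/(2k)$ before $\vartheta$.

By Lemma 6.1, the drift of $G$ is
$$\iota(1-u)\big[R^M(t,Y^M,Z^M)-R^N(t,\hat Y,\hat Z)\big]+\iota u\,\big(e^{-a^M}-e^{-\hat a}\big)+\frac\iota2\big(|Z^M|^2-|\hat Z|^2\big),$$
where $\hat a$ is associated with $(X^M,\hat Y)$. The choice of $J$ ensures that $0\le\iota(1-u)\le L$. So we obtain an upper bound by replacing $R^M$ with $R^N$.

Put $g=1+|Z^M|$. By (3.4) for $R^N$, the drift of $G$ before $\vartheta$ is at most
$$C\big(g^2G+g|\zeta|+|\zeta|^2\big),$$
with $C$ independent of $N$ and $M$.

Let $F=1-e^{-(2C+2)G}$, with volatility $\zeta^F$. The drift of $F$ is at most
$$Cg^2F+Cg|\zeta^F|-c_0|\zeta|^2,$$
for a constant $c_0>0$. Since $\int_0^\vartheta g^2dt\le2t_1+2k$, a change of measure to some $\mathbb Q$ removes the middle term. Moreover, $d\mathbb P/d\mathbb Q$ is bounded in $L^2(\mathbb Q)$ uniformly in $N$ and $M$.

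With $\Gamma_t=\exp(-C\int_0^tg^2du)$, the process
$$\Gamma F+c_0\int_0^\cdot\Gamma|\zeta|^2dt,$$
stopped at $\vartheta$, is a nonnegative $\mathbb Q$-supermartingale. Its initial value tends to zero. The maximal inequality gives the assertion with $\vartheta$ in place of $\tau^M_k$. In particular $\mathbb P(\vartheta<\tau^M_k)\to0$, which completes the proof. ∎

**Lemma 6.3.** *For fixed $k$, $\int_0^{\tau^M_k}\varepsilon^Mdt\to0$ in probability as $M\to\infty$.*

*Proof.* We first show that, for fixed $N$, the processes $|\hat Z|^2\mathbf 1_{[0,\tau^M_k]}$, $M>N$, are uniformly integrable. Constants in this part depend on $N$ and $k$.

Fix $\eta\in(0,1)$. For $j\in\mathbb Z$, let $(\hat Y^j,\hat Z^j)$ be given by Lemma 6.1 for the constant path $\log w+j\eta$. These processes do not depend on $M$.

Divide $[0,\tau^M_k]$ at the successive times at which $X^M$ has moved by $\eta$. There are at most $C/\eta$ intervals. On each of them, $X^M$ stays within $\eta$ of its starting level $\log w+j\eta$, where $|j|\le C/\eta$.

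On such an interval, $e^{-\hat Y}-e^{-\hat Y^j}$ is bounded by $C\eta$, and its drift is bounded by $C(1+|\dot X^M|)$. Apply Itô's formula to its square and sum over the intervals. Writing $j(t)$ for the current level, we get
$$\mathbb E\int_0^{\tau^M_k}\big|e^{-\hat Y}\hat Z-e^{-\hat Y^{j(t)}}\hat Z^{j(t)}\big|^2dt\le C\eta .$$
Thus $|\hat Z|\le C\sum_{|j|\le C/\eta}|\hat Z^j|$ on $[0,\tau^M_k]$, up to an error whose squared $\mathbb H^2$-norm is at most $C\eta$. Since $\eta$ is arbitrary, uniform integrability follows.

Now, with constants independent of $N$,
$$\varepsilon^M\le C|Z^M|^2\mathbf 1_{\{|Z^M|>M\}}\le4C|\zeta|^2+4C|\hat Z|^2\mathbf 1_{\{|\hat Z|>M/2\}} .$$
Let $M\to\infty$ and then $N\to\infty$, and use Lemma 6.2. ∎

The martingale property of agent 1's marginal utility now keeps the solutions away from the singularity.

**Lemma 6.4.** $\ \lim_{k\to\infty}\limsup_{M\to\infty}\mathbb P(\tau^M_k<t_1)=0$.

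*Proof.* We omit the index $M$ on the processes. On $[0,\tau^M_k]$ put
$$\Lambda=\frac{U_1'(D-c)}{U_2'(c)},\qquad Z_1=\gamma_1(D-c)\,\frac{\sigma-sz}{1-s}.$$
From (3.2) and (3.8),
$$d\log\Lambda=d\log\mathcal E(-Z_1\cdot W)+Z\,dW+\tfrac12|Z|^2dt+\nu\,dt,\qquad|\nu|\le C_k\,\varepsilon^M .$$

The nonnegative local martingale $\mathcal E(-Z_1\cdot W)$ exceeds $n$ with probability at most $1/n$. By Lemma 3.2(c), $\mathbb E\int_0^{\tau^M_k}|Z|^2dt\le C$, uniformly in $k$ and $M$. The initial values $\Lambda_0$ converge. With Lemma 6.3 we obtain
$$\lim_{n\to\infty}\ \sup_k\ \limsup_{M\to\infty}\ \mathbb P\Big(\sup_{t\le\tau^M_k}\Lambda_t>n\Big)=0 .$$

If $\tau^M_k<t_1$, there are two possibilities. The first is that $\int_0^{\tau^M_k}|Z|^2dt=k$, which has probability at most $C/k$. The second is that $s$ has reached $1-1/k$, and then
$$\Lambda_{\tau^M_k}\ge\inf_{t\le t_1}\frac{U_1'(D_t/k)}{U_2'(D_t/2)} .$$
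The right side does not depend on $M$, and it tends to infinity almost surely as $k\to\infty$. ∎

**Proposition 6.5.** *For $w\in(0,\bar w)$, system (3.5) has a solution that satisfies (3.7) and $c_0=c^\infty(w)$.*

*Proof.* Let $\Delta$ denote the difference between the solutions with indices $M$ and $N$. Let $\vartheta$ be the minimum of $\tau^N_k$, $\tau^M_k$ and the first time at which $G+\int_0^\cdot(\varepsilon^N+\varepsilon^M)dt$ reaches $1$. By Lemmas 6.2 and 6.3, $\mathbb P(\vartheta<\tau^N_k\wedge\tau^M_k)\to0$, and
$$\sup_{t\le\vartheta}G_t+\int_0^\vartheta(\varepsilon^N+\varepsilon^M)\,dt\longrightarrow0\quad\text{in }L^2 .$$

Put $g=1+|Z^N|+|Z^M|$. Proposition 3.3 gives $|\Delta Y|\le L|\Delta X|+G$. By (3.4), the drifts of $\Delta X$ and $\Delta Y$ are bounded before $\vartheta$ by
$$C\big(g^2(|\Delta X|+G)+g|\Delta Z|\big)+\varepsilon^N+\varepsilon^M. \tag{6.1}$$

Divide $[0,\vartheta]$ by stopping times $\vartheta_j$ into intervals $I_j=[\vartheta_j,\vartheta_{j+1}]$ with $\int_{I_j}g^2dt\le h\le1$. Their number is bounded by a constant depending only on $k$, $t_1$ and $h$. Put
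$$P_j=\Big\|\sup_{I_j}|\Delta X|\Big\|_{L^2},\qquad Q_j=\Big\|\int_{I_j}\Delta Z\,dW\Big\|_{L^2}.$$
The integral of (6.1) over $I_j$ has $L^2$-norm at most $C\sqrt h\,(P_j+Q_j)+o(1)$. The two equations then give
$$P_j\le\|\Delta X_{\vartheta_j}\|_{L^2}+C\sqrt h\,(P_j+Q_j)+o(1),$$
$$Q_j\le2LP_j+C\sqrt h\,(P_j+Q_j)+o(1).$$
For small $h$ this implies $P_j+Q_j\le C\|\Delta X_{\vartheta_j}\|_{L^2}+o(1)$. As $\Delta X_0=0$, induction shows that all $P_j$ and $Q_j$ tend to zero.

Together with Lemma 6.4, this shows that $(X^N,Y^N)$ converges uniformly on $[0,t_1]$ and that $Z^N$ converges in $L^2([0,t_1])$, both in probability. The same lemma shows that the limit satisfies $\sup_{t\le t_1}s_t<1$ almost surely.

By (3.4) and Lemma 6.3, the equations pass to the limit, and so does (3.7). Since $t_1<T$ was arbitrary, the limit is defined on $[0,T)$. Finally, (3.7) with $\lambda=1$ shows that $a-\log A_\rho$ is bounded. ∎

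### 6.3 Proof of Theorem 2.1

Take the solution from Proposition 6.5. Formula (3.11) holds for it, and we use it with $\lambda=1$. As in Lemma 3.2(c), $Z$ is BMO on compact subintervals of $[0,T)$. We claim that
$$\mathbb E\int_0^t\big(|Z|^2+|R|\big)du\le C(1+t),\qquad t<T. \tag{6.2}$$

If $T=\infty$, both $\Theta$ and $e^{-a}$ are bounded. Itô's formula for $e^{C\Theta}$ then gives the bound on $Z$.

If $T<\infty$, use (3.7) at time $t$ with $\lambda=1\vee(T-t)^{-1/2}$. This gives
$$|a_t-\log(T-t)|\le C\sqrt{T-t}.$$
Hence $\Theta-\log(T-t)$ is bounded, and its drift is bounded by $C(1+|\zeta|^2)+C(T-t)^{-1/2}$, where $\zeta$ is its volatility. The same exponential argument applies.

For the bound on $R$, apply Itô's formula to the bounded process $\chi(\log s)$. By (3.8), its drift is $\chi'(\log s)R/\gamma_2$, up to a term bounded by $C(1+|Z|^2)$. Localization yields
$$\mathbb E\int_0^t\chi'(\log s)(K^2-R)\,du\le C(1+t).$$
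Also $(1-\chi'(\log s))(K^2-R)\le C(1+|Z|^2)$ by (3.3). This proves (6.2). In particular, $\mathbb E\int_0^T|r|\,dt<\infty$ when $T<\infty$.

It remains to check that agent 2 has finite expected utility. Under (A), the function $c\mapsto cU_2'(c)$ is nondecreasing. Therefore
$$U_2(1)-U_2'(1)|\log c|\le U_2(c)\le U_2(1)+U_2'(1)D .$$
By (3.8) and (6.2), $\mathbb E|\log c_t|\le C(1+t)$. Together with (3.6), this gives the required integrability.

Under (B) and (C), $U_2(c)$ equals $cU_2'(c)/(1-\gamma_2)$ up to an additive constant. With $H^2=e^{-\rho t}U_2'(c)$, the process $H^2e^X+\int_0^\cdot H^2c\,dt$ is a nonnegative local martingale. So $\mathbb E\int_0^TH^2c\,dt<\infty$, as required.

Theorem 3.1 now gives an equilibrium with $c^2_0=c^\infty(w)$. The properties of $c^\infty$ were established in Section 6.1. ∎

## 7 Links to other approaches

### 7.1 Stochastic weights

The ratio $\Lambda$ of Lemma 6.4 is the stochastic weight of [1, 3]. For $U_2=\log$, the process $a$ is deterministic in every truncated system. In the limit we obtain
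$$Z=0,\qquad e^a=A_\rho,\qquad\bar w=A_\rho(0)D_0,$$
and (3.5) reduces to the forward equation $dc=cR(t,\log c,0)\,dt$. This is the situation treated by Basak and Cuoco.

In Theorem 3.1 the stock is priced as the sum of the two agents' wealths. This leaves room for the bubbles identified in [9], and it requires no nondegeneracy of the stock's volatility.

### 7.2 Utility maximization with given prices

For utilities on the half-line, the system of [8] is built around the martingale "wealth times marginal utility". Fromm and Imkeller [6] use decoupling fields to solve systems of this kind for given prices.

The counterpart of that martingale here is $H^2V^2+\int_0^\cdot H^2c^2dt$. Its dynamics do not involve the interest rate. This is the cancellation used in Lemmas 3.2, 4.1 and 5.1, and it is the reason why our bounds do not depend on the truncation. Condition (A) is the gross substitutes condition familiar from complete markets [4], imposed here on one agent only.

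### 7.3 Remaining questions

We have not proved uniqueness of the equilibrium, nor its nonexistence for $w\ge\bar w$. The threshold $\rho_0$ is not optimized, so for $T=\infty$ Theorem 2.1 need not cover every discount rate allowed in [7].

Existence for heterogeneous preferences with $\gamma_2>1$ and general dividends also remains open. Our method cannot extend to that case unchanged, because wealth and consumption need not be monotonically related.

To see this, take $T<\infty$, a deterministic dividend, and constants $\gamma_2>\max(1,\gamma_1)$. Each constant weight $\Lambda$ gives a solution with $Z=0$ and
$$w=c_0^{\gamma_2}\int_0^Te^{-\rho t}c_t^{1-\gamma_2}dt.$$
Put $\epsilon_t=\big(\gamma_2+\gamma_1s_t/(1-s_t)\big)^{-1}$. Then
$$\frac{d\log w}{d\log\Lambda}=\gamma_2\epsilon_0-(\gamma_2-1)\bar\epsilon,$$
where $\bar\epsilon$ is the average of $\epsilon_t$ with weights $e^{-\rho t}c_t^{1-\gamma_2}$.

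Take $s_0$ close to $1$, and let $D$ rise quickly to a large constant level, at which $s$ is close to $0$. Then $\epsilon_0$ is close to $0$ and $\bar\epsilon$ is close to $1/\gamma_2$. So $w$ decreases with $\Lambda$, while $c_0$ increases.
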